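\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pr}[2]{\noindent{\em Proof of #1~\ref{#2}.} }

\begin{document}

\begin{center}
{\large\bf A Short Proof of Rationality and Integrality\\
in the Melvin-Morton Expansion for Torus Knots}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}
\begin{quotation}
L.~Rozansky proved that the $n$th line in the Melvin-Morton expansion of
the colored Jones polynomial of a torus knot is an integer polynomial
divided by the $(2n+1)$st power of the Alexander polynomial. We derive
this theorem from Morton's finite sum by elementary algebra. The line is
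produced by a differential operator of order $2n$ acting on a fixed
rational function. The order of the operator gives the denominator. The
numerator has integer coefficients because the operator multiplies each
term in the Laurent series of that function by an integer.
\end{quotation}

\section{Introduction}
\label{s1}

P.~Melvin and H.~Morton~\cite{MM} predicted, and D.~Bar-Natan and
S.~Garoufalidis~\cite{BG} proved, that the Alexander polynomial of a knot
can be read from the leading terms of its colored Jones polynomial near
$q=1$. L.~Rozansky~\cite{Ro1} found that it also controls the
denominators of all the subsequent terms.

We write $V_\alpha(\cK)\in\ZZ[q,q^{-1}]$ for the Jones polynomial of a
zero-framed knot $\cK\subset S^3$ colored by the $\alpha$-dimensional
representation of $sl_2$, with the value 1 on the unknot. We write
$\nabla(\cK;z)\in 1+z^2\ZZ[z^2]$ for the Alexander-Conway polynomial.
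Throughout the paper $q=1+h$, and rational powers of $q$ are binomial
series in $h$.

The Melvin-Morton expansion can be arranged in powers of $h$ and of
$z=q^{\alpha/2}-q^{-\alpha/2}$. Its {\em lines} are the series
$V^{(n)}(\cK;z)\in\QQ[[z]]$ such that, in $\QQ[[h]]$,
\begin{equation}
V_\alpha(\cK)=\sum_{n\geq 0}h^n\,
V^{(n)}\bigl(\cK;q^{\alpha/2}-q^{-\alpha/2}\bigr),
\qquad \alpha=1,2,\ldots
\label{1.1}
\end{equation}
These identities determine the lines uniquely. Indeed, suppose that
$W\in\QQ[[z,h]]$ is nonzero, and let $W_d$ be its lowest homogeneous
part, of degree $d$. The substitution
$z=q^{\alpha/2}-q^{-\alpha/2}=\alpha h+O(h^2)$ turns $W$ into
$W_d(\alpha,1)h^d+O(h^{d+1})$, and this cannot vanish for every $\alpha$.

Our subject is the main result of~\cite{Ro1}, namely the `strong
conjecture' of that paper for torus knots.

\begin{theorem}[Rozansky]
\label{t1.1}
For every torus knot $\cK$ and every $n\geq 0$,
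\begin{equation}
V^{(n)}(\cK;z)=\frac{P^{(n)}(\cK;z)}{\nabla^{2n+1}(\cK;z)},
\qquad P^{(n)}(\cK;z)\in\ZZ[z^2].
\label{1.2}
\end{equation}
In particular, $V^{(n)}(\cK;z)\in\ZZ[[z^2]]$.
\end{theorem}

The proof in~\cite{Ro1} has two stages. The first presents the expansion
as a Gaussian integral and yields (\ref{1.2}) with rational coefficients.
The second removes the fractions. Rozansky later extended the theorem to
all knots by means of the $R$-matrix~\cite{Ro2}; see also the recent
treatment by S.~Garoufalidis and C.~Wheeler~\cite{GW}.

Our first stage, Lemma~\ref{l2.1}, is an algebraic form of the known
Gaussian integral~\cite{Ro1,LR,KT}. We prove it by the symmetrization of
R.~Kashaev and O.~Tirkkonen~\cite{KT}, with a formal heat operator in
place of the integral. D.~Chicharro Gordo~\cite{CG} has applied the same
operator to torus knots in order to study their Habiro elements. Our
contribution is the proof of Lemma~\ref{l2.2}, which replaces the whole
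second stage by a parity check. The series to which this check is applied
is also known: it is, up to antisymmetrization, the torus knot series of
S.~Gukov and C.~Manolescu~\cite[Theorem~1.3]{GM}.

Section~\ref{s2} contains the complete proof. Section~\ref{s3} tests the
formulas on the trefoil and records two by-products. Section~\ref{s4}
compares the argument with the earlier ones.

\section{The lines of a torus knot}
\label{s2}

Let $\cK$ be the torus knot of type $(a,b)$, where $a>0$ and $b\neq 0$
are coprime. We drop $\cK$ from the notation. We take an independent
variable $t$ and set
\[
\{k\}=t^k-t^{-k},\qquad z=\{1\}.
\]
Only two facts from knot theory will be used. The first is the classical
formula for the Alexander polynomial, which we write as
\begin{equation}
f:=\frac{z}{\nabla(z)}=\frac{\{a\}\{b\}}{\{ab\}}.
\label{2.1}
\end{equation}
The second is Morton's form~\cite{Mo} of the Rosso-Jones
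formula~\cite{RJ}:
\begin{equation}
(q^{\alpha/2}-q^{-\alpha/2})\,V_\alpha
=q^{-\frac{ab}{4}(\alpha^2-1)}\sum_{j}\sum_{\mu=\pm1}
\mu\,q^{\frac{ab}{4}j^2+\frac{j}{2}(\mu a+b)+\frac{\mu}{2}},
\label{2.2}
\end{equation}
where $j$ runs over $1-\alpha,\,3-\alpha,\ldots,\alpha-1$. This is
eq.~(1) of~\cite{KT} multiplied by the correction to zero framing. It is
usually stated for $b>0$. It then holds for $b<0$ too, because the mirror
substitution $(b,q)\to(-b,q^{-1})$ changes the sign of both sides
(replace $\mu$ by $-\mu$).

Consider the even quadratic polynomial
\begin{equation}
Q(m)=\frac{m^2+a^2b^2-a^2-b^2}{4ab}.
\label{2.3}
\end{equation}
For $\mu,\nu=\pm1$ it satisfies
\begin{align}
Q(abj+\mu a+\nu b)
&=\frac{ab(j^2+1)}{4}+\frac{j(\mu a+\nu b)}{2}+\frac{\mu\nu}{2}
\label{2.4}\\
&=\frac{(aj+\nu)(bj+\mu)}{2}-ab\,\frac{j^2-1}{4}.
\label{2.5}
\end{align}
Put $D=t\,d/dt$ and $\binom{X}{n}=X(X-1)\cdots(X-n+1)/n!$, and define
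the rational functions
\begin{equation}
f_n=\binom{Q(D)}{n}f,\qquad n\geq 0.
\label{2.6}
\end{equation}
Like $f$, they belong to the ring $\cR\subset\QQ(t)$ of functions without
a pole at $t=1$. We can therefore substitute $t=q^c$, $c\in\QQ$, in them
and obtain elements of $\QQ[[h]]$.

\begin{lemma}
\label{l2.1}
For every integer $\alpha\geq 1$,
\begin{equation}
(q^{\alpha/2}-q^{-\alpha/2})\,V_\alpha
=\sum_{n\geq 0}h^n f_n\big|_{t=q^{\alpha/2}}.
\label{2.7}
\end{equation}
\end{lemma}

\pr{Lemma}{l2.1}
A polynomial $A$ with rational coefficients defines an operator
\[
q^{A(D)}=\exp\bigl(A(D)\log(1+h)\bigr)=\sum_{n\geq0}h^n\binom{A(D)}{n}
\]
on $\cR[[h]]$. The Leibniz rule and Taylor's formula in the variable
$\log t$ give, respectively,
\begin{equation}
q^{A(D)}(t^ku)=t^k\,q^{A(D+k)}u,\qquad
\bigl(q^{cD}u\bigr)\big|_{t=1}=u\big|_{t=q^c}.
\label{2.8}
\end{equation}
Let $L(u)=\bigl(q^{Q(D)}u\bigr)\big|_{t=1}$, so that $L(t^m)=q^{Q(m)}$
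(a Laplace transform in the sense of~\cite{BBL}). The inversion
$t\to t^{-1}$ sends $D$ to $-D$, and $Q$ is even. Hence inverting $t$ in
$u$ does not change $L(u)$.

By (\ref{2.4}) with $\nu=1$ and the identity
$\sum_j t^{abj}=\{ab\alpha\}/\{ab\}$, formula (\ref{2.2}) says that
\[
q^{\frac{ab}{4}\alpha^2}(q^{\alpha/2}-q^{-\alpha/2})\,V_\alpha
=\sum_{j,\mu}\mu\,L\bigl(t^{abj+\mu a+b}\bigr)
=L\Bigl(t^{b+ab\alpha}\frac{\{a\}}{\{ab\}}\Bigr)
-L\Bigl(t^{b-ab\alpha}\frac{\{a\}}{\{ab\}}\Bigr).
\]
The ratio $\{a\}/\{ab\}$ lies in $\cR$ and is invariant under inversion.
Inverting $t$ in the last term therefore turns the right side into
$L(t^{ab\alpha}f)$. Since
$Q(D+ab\alpha)=\frac{ab}{4}\alpha^2+\frac{\alpha}{2}D+Q(D)$, the rules
(\ref{2.8}) give
\[
L(t^{ab\alpha}f)
=q^{\frac{ab}{4}\alpha^2}\bigl(q^{Q(D)}f\bigr)\big|_{t=q^{\alpha/2}}.
\]
As $q^{Q(D)}f=\sum_n h^nf_n$, this is (\ref{2.7}). $\Box$

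So far we have worked near $t=1$. Each $f_n$ is a rational function,
however, so we are free to examine its numerator near $t=0$.

\begin{lemma}
\label{l2.2}
For every $n\geq0$, the function $N_n=\nabla^{2n+1}f_n$ belongs to
$z\,\ZZ[z^2]$.
\end{lemma}

\pr{Lemma}{l2.2}
The operator in (\ref{2.6}) is a polynomial of degree $2n$ in $D$. We
start with $f=z/\nabla$, and each differentiation adds at most one factor
$\nabla$ to the denominator. Hence $N_n\in\QQ[t,t^{-1}]$.

Expand $1/\{ab\}$ in (\ref{2.1}) as a geometric series at $t=0$. The
resulting Laurent series of $f$ has integer coefficients, and its
exponents have the form
\[
m=abj+\mu a+\nu b,\qquad j\ \mbox{odd},\quad \mu,\nu=\pm1.
\]
For these exponents $Q(m)$ is an integer by (\ref{2.5}): the number
$j^2-1$ is divisible by 4, and one of $aj+\nu$, $bj+\mu$ is even because
one of $a,b$ is odd. The operator in (\ref{2.6}) thus multiplies each
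monomial $t^m$ of the series by the integer $\binom{Q(m)}{n}$. So the
Laurent series of $f_n$ has integer coefficients, and so does that of
$N_n=\nabla^{2n+1}f_n$. Hence $N_n\in\ZZ[t,t^{-1}]$.

The substitutions $t\to t^{-1}$ and $t\to -t$ both reverse the sign of
$z$, fix $\nabla$ and commute with $D^2$. They therefore reverse the sign
of $N_n$, which makes $N_n$ an integer combination of the $\{k\}$ with
odd $k>0$. These lie in $z\,\ZZ[z^2]$, because $\{\pm1\}=\pm z$ and
$\{k+2\}=(z^2+2)\{k\}-\{k-2\}$. $\Box$

\pr{Theorem}{t1.1}
Set $P^{(n)}=N_n/z$, which lies in $\ZZ[z^2]$ by Lemma~\ref{l2.2}.
Dividing (\ref{2.7}) by $q^{\alpha/2}-q^{-\alpha/2}$ shows that the
functions $f_n/z=P^{(n)}/\nabla^{2n+1}$, expanded in powers of $z$,
satisfy (\ref{1.1}). By uniqueness they are the lines $V^{(n)}$. $\Box$

\section{Explicit results}
\label{s3}

Definition (\ref{2.6}) amounts to a recursion which can be run entirely
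in the variable $z$:
\begin{equation}
f_{n+1}=\frac{Q(D)-n}{n+1}\,f_n,\qquad
D^2=(z^2+4)\,\partial_z^2+z\,\partial_z.
\label{3.1}
\end{equation}
For the trefoil, $(a,b)=(2,3)$, we have $\nabla=1+z^2$ and
$Q(D)=(D^2+23)/24$. Three steps give
\begin{equation}
P^{(1)}=2z^2+z^4,\qquad
P^{(2)}=1-3z^2-z^4,\qquad
P^{(3)}=-3+13z^2-z^6.
\label{3.2}
\end{equation}
These agree with the values listed in~\cite{Ro1}, apart from a misprint
in the arXiv text ($z^3$ for $z^4$ in $P^{(2)}$).

The same definition shows that the exponent $2n+1$ cannot be lowered, and
it bounds the degree of the numerator.

\begin{corollary}
\label{c3.1}
Let $a,b\geq 2$ and $g=(a-1)(b-1)/2$. Then $P^{(n)}$ and $\nabla$ have no
common root, and
\begin{equation}
P^{(n)}=\binom{g}{n}z^{4gn}+\mbox{\rm terms of degree less than }4gn.
\label{3.3}
\end{equation}
\end{corollary}

\pr{Corollary}{c3.1}
Let $t_0\neq0$ be a zero of $\nabla(t-t^{-1})$. We have $z\neq0$ there,
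so $f$ has a pole at $t_0$. By (\ref{2.1}) this pole, and with it the
zero, is simple. Each application of $D$ raises the order of the pole by
exactly one. Hence $f_n$ has a pole of order $2n+1$, and
$N_n(t_0)\neq0$.

The lowest exponent in the series of $f$ is $ab-a-b$, and $Q(ab-a-b)=g$
by (\ref{2.5}). Thus $P^{(n)}/\nabla^{2n}=f_n/f$ tends to $\binom{g}{n}$
as $t\to0$, that is, as $z\to\infty$. Since $\nabla$ is monic of degree
$2g$ in $z$, (\ref{3.3}) follows. $\Box$

\section{Discussion}
\label{s4}

In~\cite{Ro1} the Gaussian integral comes from rational surgery, Dedekind
sums and the stationary phase analysis of Seifert manifolds. A direct
derivation has been available since~\cite{KT}, so the real comparison
concerns integrality. We know of three earlier routes to it.

The original route~\cite[Lemma~2.3]{Ro1} also uses a geometric series,
but it splits the power of $q$ into factors with fractional exponents.
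It needs a shift of the integration variable, a regularized sum, a
re-expansion in binomial coefficients with an auxiliary variable, and the
cancellation of extraneous denominators. The outcome is a statement over
$\ZZ[1/a]$, which must then be combined with its analog over $\ZZ[1/b]$.
None of these steps occurs in Lemma~\ref{l2.2}. We keep the exponent
$Q(m)$ in one piece, and we never have to sum the series back, because
$f_n$ is rational from the start.

The second route is the $R$-matrix state sum~\cite{Ro2,GW}. It requires
an expansion of the $R$-matrix around the Burau matrix to all orders,
control of traces over Verma modules, and a determinant formula for those
traces. S.~Park's identification of the expansion with an integral
two-variable series for positive braid knots~\cite{Pa} builds on this
work. The third route is to combine the rational form of (\ref{1.2}) with
the integrality of the lines that follows from K.~Habiro's cyclotomic
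expansion~\cite{Ha}, which is a much deeper theorem than the one at hand.

The last two methods apply to arbitrary knots. Ours, like that
of~\cite{Ro1}, is specific to torus knots. For them it needs nothing
beyond (\ref{2.1}), (\ref{2.2}), differentiation and a geometric series.

\end{document}
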